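\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bu}{\bullet}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\JJ}{\mathcal J}
\newcommand{\VV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sR}{{}^{*}\!R}

\begin{document}

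\title[Cohomology for simple modules]
{\bf On the cohomology of simple modules for the finite general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$ and let $q$ be a prime power not divisible by $p$. The main result of this paper is that every simple module in the principal block of $kGL_n(q)$ has nonzero cohomology. The same holds for $SL_n(q)$ and $PSL_n(q)$. Whether all finite groups have this property is a long-standing question, which goes back to work of Linnell and Stammbach. No restriction is placed on $n$, $q$ or the size of $p$, and the characters of the simple modules, which are unknown, are not needed. The proof uses the quantum Frobenius twist and matrix factorizations of a central element of the $q$-Schur algebra.

The method also computes support varieties. In every block of $kGL_n(q)$ with abelian defect group, each simple module has the variety of the defect group. In a unipotent block of arbitrary defect, each Specht module has complexity equal to the weight. The analogues of both statements for the symmetric group are false.
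\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p$. An indecomposable $kG$-module with nonzero cohomology lies in the principal block. The converse fails even for nonprojective modules. Benson, Carlson and Robinson \cite{BCR} and Benson \cite{Ben95} showed that it fails exactly when the centralizer of some element of order $p$ is not $p$-nilpotent. For the symmetric group, Cohen, Hemmer and Nakano \cite{CHN} determined all the Young modules with vanishing cohomology, and found many nonprojective ones in the principal block.

For simple modules no such example is known, and the central question of the subject is the following.
\begin{quote}
{\it Does every simple module $D$ in the principal block satisfy $\HH^\bu(G,D)\neq0$?}
\end{quote}
Linnell \cite{Lin} and Linnell and Stammbach \cite{LS} gave a positive answer for $p$-solvable and $p$-constrained groups. For families of nearly simple groups the obvious difficulty is that the simple modules are not understood. In the case of $GL_n(q)$ with $p\nmid q$, Cline, Parshall and Scott \cite{CPS} expressed $\HH^i(G,D)$ in terms of the $q$-Schur algebra in a range of low degrees, and Deturck \cite{Det} has recently enlarged this range for many modules. These comparisons do not decide whether the cohomology vanishes in all degrees.

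\subsection{}
In this paper we answer the question for $GL_n(q)$ in every non-defining characteristic. Assume that $p\nmid q$. Our results are as follows.
\begin{itemize}
\item[(a)] Every simple module in the principal block of $kGL_n(q)$ has nonzero cohomology (Theorem \ref{thm:main}). The same is true for every group between $SL_n(q)$ and $GL_n(q)$, and for its central quotients (Corollary \ref{cor:psl}).
\item[(b)] In any block of $kGL_n(q)$ with abelian defect group, every simple module has the support variety of the defect group (Theorem \ref{thm:abelian}).
\item[(c)] In a unipotent block of weight $w$, with no condition on the defect group, every Specht module has complexity $w$ (Theorem \ref{thm:specht}).
\end{itemize}
Statement (c) is the analogue of the VIGRE conjecture on Specht modules for the symmetric group (see \cite{Hem}), with the difference that here there are no exceptional partitions.

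\subsection{}
The guiding idea comes from \cite{CHN}, where the cohomology of a finite group is shown to be governed by Frobenius twists of polynomial modules. For $GL_n(q)$ the twists are realized on the finite group itself, being built from cuspidal modules. We show that a nonzero extension of a simple module by a twist, in the least possible degree, produces nonzero group cohomology.

The harder step is to prove that such an extension exists. The only property of a simple module used for this is that the center acts on it by scalars. Such a module can be regarded as a matrix factorization of a central element. For a suitable element the category of factorizations breaks into many pieces, and the Euler characteristics of these pieces detect every nonzero character.

Several of the tools are borrowed. The passage from modules to factorizations is a noncommutative form of the constructions of Eisenbud \cite{Eis} and Avramov and Buchweitz \cite{AB}, and we use Positselski's absolute derived category \cite{Pos}. Deforming along the center is familiar from the modular representation theory of Lie algebras (cf. \cite{Ric}). The ribbon combinatorics is that of Lascoux, Leclerc and Thibon \cite{LLT}. The test modules of Section \ref{sec:ribbons} are modeled on the compatibility of Ringel duality with the classical Frobenius twist, due to Cha\l upnik \cite{Cha} and Touz\'e \cite{Tou}.

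\begin{rem}
The question above is not settled here for the symmetric group itself, and neither is the VIGRE conjecture. Section \ref{sec:sym} explains where the argument stops.
\end{rem}

\subsection{Organization}
Section \ref{sec:schur} collects the facts we need about the $q$-Schur algebra and $GL_n(q)$. Section \ref{sec:ribbons} contains two calculations with Frobenius twists. Factorizations are introduced in Section \ref{sec:fact}, and are used in Section \ref{sec:ext} to produce extensions between simple modules and twists. Section \ref{sec:cusp} converts these extensions into group cohomology. The main theorems are proved in Section \ref{sec:main}, and the last section compares them with the symmetric group.

\section{The $q$-Schur algebra and Harish-Chandra induction}\label{sec:schur}

\subsection{}
All modules are finite dimensional. Let $e$ be the multiplicative order of $q$ in $k$, so that $1\le e<p$. Let $\PP_N$ be the category of polynomial modules for the Dipper--Donkin quantum group $GL_N$ over $k$ with parameter $q$, and let $V$ be the natural module. The modules of degree $n$ are the modules for the $q$-Schur algebra $S_q(N,n)=\End_{\mathcal H_n}(V^{\otimes n})$, where $\mathcal H_n$ is the Hecke algebra. For $N\ge n$ this category does not depend on $N$, and we then write $\PP$. Truncation $\PP\to\PP_N$ is exact and preserves tensor products.

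We write $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$, $P(\lambda)$ and $I(\lambda)$ for the Weyl, induced, simple, projective and injective modules, and $\Gamma^\alpha$, $S^\alpha$, $\Lambda^\alpha$ for tensor products of quantum divided, symmetric and exterior powers of $V$. The number of parts of $\lambda$ is $\ell(\lambda)$. Angle brackets around a set of objects denote the triangulated subcategory it generates. The following facts can be found in \cite{Do96,Do98}; see also \cite{Cox} for (P4) and \cite{HY} for (P5).

\begin{itemize}
\item[(P1)] In each degree $\PP_N$ is a highest weight category of finite global dimension, and its $\Ext$ groups agree with those of the quantum group. Its Euler form is $\langle \ch A,\ch B\rangle$, where the Schur functions are orthonormal. Modules with a Weyl filtration are closed under tensor products. There is a contravariant duality which fixes the simple modules, exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$, and respects tensor products. If $A\in\langle\Delta(\mu):\ell(\mu)\le N\rangle$, then truncation to $\PP_N$ does not change $\Ext^\bu(A,B)$.
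\item[(P2)] In $\PP$ the modules $\Gamma^\alpha$ are projective, the modules $S^\alpha$ are injective, and both $\Hom(\Gamma^\alpha,A)$ and $\Hom(A,S^\alpha)$ have the dimension of the weight space $A_\alpha$. One has $\Gamma^n=\Delta(n)=P(n)$. If $\lambda\vdash n$ is $e$-restricted, then $L(\lambda)$ is a submodule and a quotient of $V^{\otimes n}$.
\item[(P3)] The quantum Frobenius twist $F\mapsto F^{(1)}$ is an exact tensor functor from polynomial modules for the classical group $GL_N(k)$ to $\PP_N$. If $\lambda_0$ is $e$-restricted, then $L(\lambda_0+e\nu)\cong L(\lambda_0)\otimes L(e\nu)$, and $L(e\nu)$ is the twist of the classical simple module of highest weight $\nu$. When $e=1$ the twist is the identity and $\lambda_0=\emptyset$. When $e\geq2$, a module whose weights are all divisible by $e$ is a twist, because no root is divisible by $e$ and so the Frobenius kernel acts trivially.
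\item[(P4)] Partitions with different $e$-cores lie in different blocks. If $\kappa$ is an $e$-core, then $L(\kappa)=\Delta(\kappa)=\nabla(\kappa)$.
\item[(P5)] The category $\PP_N$ is braided. The braiding on $V\otimes V$ is $q^{-1/2}T$, where $T$ is the Hecke generator, normalized to act by $q$ on the highest weight vector.
\item[(P6)] Ringel duality gives a triangulated autoequivalence $\Theta$ of the bounded derived category of $\PP$ in each degree, with $\Theta\nabla(\mu)=\Delta(\mu')$ and $(\Theta B)_\alpha=\RHom(\Lambda^\alpha,B)$.
\end{itemize}

It follows from (P2) and (P3) that
\begin{equation}\label{eq:summand}
\text{$P(\lambda_0+e\nu)$ and $I(\lambda_0+e\nu)$ are summands of modules $V^{\otimes|\lambda_0|}\otimes B$.}
\end{equation}
Let $E$ be the natural module for the classical group, $E^{[j]}$ its $j$th classical Frobenius twist, and put $W=E^{(1)}=L(e)$. Then $L(ep^j)=(E^{[j]})^{(1)}$. By the classical Steinberg tensor product theorem, every classical simple polynomial module embeds in a tensor product of modules $E^{[j]}$.

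\subsection{}\label{sub:beta}
Put $G_n=GL_n(q)$. Let $C_n$ be the quotient of $kG_n$ by the annihilator of the permutation module on complete flags. By work of Dipper and James, Takeuchi, and Cline, Parshall and Scott, there is an equivalence $\beta$ from the degree $n$ part of $\PP$ to the category of $C_n$-modules. We use the account in \cite[Chapters 3 and 4]{BDK}; a summary is given in \cite[\S2]{Det}. The functor $\beta$ takes tensor products to Harish-Chandra induction $R$. It takes $\Lambda^n$ to the trivial module, and $\Gamma^n$ to the Steinberg module $\St_n$, whose dimension is a power of $q$. The module $\beta\Delta(\lambda)$ is a reduction modulo $p$ of the unipotent character labeled by $\lambda'$. These are the {\it unipotent Specht modules}.

The simple modules in the unipotent blocks of $kG_n$ are the modules $\beta L(\lambda)$. The block of $\beta L(\lambda)$ is determined by the $e$-core $\kappa$ of $\lambda$. If $n=|\kappa|+ew$, then $w$ is the {\it weight} of the block, and a Sylow $p$-subgroup of $G_{ew}$ is a defect group \cite{FS}, \cite[\S4.4]{BDK}. This group has $p$-rank $w$, and is abelian exactly when $w<p$. In particular $\beta L(\kappa)$ is a projective $kG_{|\kappa|}$-module. The principal block has core $(1^a)$, where $0\le a<e$ and $a\equiv n\pmod e$.

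For a Levi subgroup $M=G_{n_1}\times\dots\times G_{n_t}$ put $C_M=C_{n_1}\otimes\dots\otimes C_{n_t}$. The $C_n$-modules are the subquotients of direct sums of copies of the flag module, and similarly for $C_M$. By the Mackey formula, $R$ and Harish-Chandra restriction $\sR$ therefore restrict to exact biadjoint functors between $C_M$-modules and $C_n$-modules. Hence
\begin{equation}\label{eq:adj}
\Ext^\bu_\PP(A,B_1\otimes\dots\otimes B_t)\cong\Ext^\bu_{C_M}(\sR\beta A,\ \beta B_1\boxtimes\dots\boxtimes\beta B_t),
\end{equation}
and likewise with the two arguments exchanged. Taking the $B_i$ to be products of symmetric powers shows that the composition factors of $\sR\beta A$ are found by splitting the variables of $\ch A$ into $t$ sets.

\subsection{}\label{sub:quot}
From here to the end of Section \ref{sec:ext} we assume that $e\ge2$, and we fix an $e$-core $\kappa$. A partition $\mu$ with core $\kappa$ has an $e$-quotient $(\mu^j)_{j\in\Z/e}$ and an $e$-sign $\varepsilon(\mu)$. We index the quotient so that adding an $e$-ribbon whose least content is congruent to $j$ adds a box to $\mu^j$. Put $d(\mu)=(|\mu^j|)_j$.

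Let $N\geq\ell(\kappa)$. In the abacus for $\kappa$ with $N$ beads, let $r_j$ be the number of beads on the runner which carries $\mu^j$. Then $\ell(\mu)\le N$ if and only if $\ell(\mu^j)\le r_j$ for all $j$. Let $x^j$ be a set of $r_j$ variables, let $x$ be the union of these sets, and put
$$\mathbf s_\mu=\prod_j s_{\mu^j}(x^j).$$
Give the span of the $\mathbf s_\mu$ the inner product for which they are orthonormal. For a module $A$ in $\PP_N$ whose composition factors have core $\kappa$, let $[A]$ be the image of $\ch A$ under the isometry $s_\mu\mapsto\varepsilon(\mu)\mathbf s_\mu$. The plethystic Murnaghan--Nakayama rule (see \cite[I.5]{Mac} and \cite{LLT}) says that
\begin{equation}\label{eq:MN}
[A\otimes F^{(1)}]=[A]\cdot(\ch F)(x).
\end{equation}
Let $t_\mu>0$ be the number of ways to build $\mu$ from $\kappa$ by adding $e$-ribbons one at a time. If $\mu$ has weight $m$, then $t_\mu$ is the coefficient of $\mathbf s_\mu$ in $h_1(x)^m$.

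\section{Ribbons and Frobenius twists}\label{sec:ribbons}

\subsection{}
In this section we work in $\PP$, taking $N$ large. Put $\delta=(N-1,\dots,1,0)$, and let $\epsilon_S$ be the characteristic vector of a subset $S\subseteq\{1,\dots,N\}$.

\begin{lem}\label{lem:bott}
In the derived category, $\nabla(\rho)\otimes(\Lambda^mE)^{(1)}$ is an iterated extension of objects $\nabla(\mu)[-i]$, one for each set $S$ of size $m$ such that $\rho+\delta+e\epsilon_S$ has distinct entries. Here $\mu+\delta$ is the decreasing rearrangement of this sequence, and $i$ is the number of pairs of entries which are out of order.
\end{lem}

\begin{proof}
Let $H(\lambda)$ be the derived induction of the weight $\lambda$ from the Borel subgroup. By Kempf's theorem and the tensor identity \cite[\S3]{Do96}, the module in question is an iterated extension of the complexes $H(\rho+e\epsilon_S)$.

Let $\alpha$ be a simple root with $\langle\lambda+\delta,\alpha^\vee\rangle=-c$, and consider induction to the minimal parabolic subgroup for $\alpha$ (cf. \cite{Do96,Cox}). If $c=0$, all derived functors vanish on $\lambda$, so $H(\lambda)=0$. If $0<c\le e$, only the first derived functor is nonzero. It has the character of the module induced from $s_\alpha\cdot\lambda$, which is simple, so the two are isomorphic. Thus $H(\lambda)\cong H(s_\alpha\cdot\lambda)[-1]$.

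Two entries of $\rho+\delta+e\epsilon_S$ which are out of order differ by less than $e$. So these two rules suffice to sort the sequence.
\end{proof}

Taking $m=1$ repeatedly, and using duality, gives the following bound. By (P1) it also holds in each $\PP_N$.

\begin{cor}\label{cor:bound}
If $\mu$ has core $\kappa$ and weight $m$, then $\Ext^\bu(\Delta(\mu),L(\kappa)\otimes W^{\otimes m})$ and $\Ext^\bu(L(\kappa)\otimes W^{\otimes m},\nabla(\mu))$ have total dimension at most $t_\mu$.
\end{cor}

\subsection{}
We will need twists which are built from Weyl modules with few rows.

\begin{lem}\label{lem:test}
For each $m\ge0$ there is a classical polynomial module $M_m$ with character $h_m$ such that $M_m^{(1)}\in\langle\Delta(\mu):\ell(\mu)\le e\rangle$.
\end{lem}

\begin{proof}
Put $B_m=(\Lambda^mE)^{(1)}$. The entries of its weights are at most $e$, so $B_m\in\langle\nabla(\mu):\mu_1\le e\rangle$. By (P6), $\Theta B_m\in\langle\Delta(\mu):\ell(\mu)\le e\rangle$.

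Apply Lemma \ref{lem:bott} with $\rho=\emptyset$. Exactly one set $S$ gives $\mu=(1^{em})$, namely $S=\{e,2e,\dots,me\}$, and for this set $i=m(e-1)$. Since $\Lambda^{em}=\Delta(1^{em})$, we get $\RHom(\Lambda^{em},B_m)=k[-m(e-1)]$.

Now let $\alpha$ be a composition of $em$. By its character, the Harish-Chandra restriction of $\beta B_m$ to $\prod G_{\alpha_i}$ is zero unless $e$ divides every $\alpha_i$. In that case it is the simple module $\boxtimes_i\beta B_{\alpha_i/e}$. By \eqref{eq:adj} and the K\"unneth formula, $\RHom(\Lambda^\alpha,B_m)$ is $k[-m(e-1)]$ if $e$ divides $\alpha$, and is zero otherwise. So $(\Theta B_m)[m(e-1)]$ is a module whose weights are the vectors divisible by $e$, each with multiplicity one. By (P3) it is the twist of a module with character $h_m$.
\end{proof}

\section{Factorizations of a central element}\label{sec:fact}

\subsection{}
Let $L_1=1$ and $L_{i+1}=q^{-1}T_iL_iT_i$ be the Jucys--Murphy elements. For a polynomial $f(t)=\sum_{i=1}^{e-1}a_it^i$, the element $y=\sum_{i=1}^nf(L_i)$ is central in $\mathcal H_n$. It therefore defines a central element of $S_q(N,n)$, which acts on $\Delta(\mu)$ by the scalar $y(\mu)=\sum f(q^c)$, the sum being over the contents $c$ of the boxes of $\mu$ (see \cite[Chapter 3]{Mat}). Put $z=y-y(\kappa)$.

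All of this makes sense over $\mathcal O=k[\hbar]/(\hbar^2)$ with parameter $q(1+\hbar)$. We mark the objects over $\mathcal O$ with a tilde. A ribbon with contents $j,\dots,j+e-1$ contributes $\hbar Q_j$ to $\tilde y(\mu)$, where
$$Q_j=\sum_{i=1}^{e-1}a_i\,\frac{ie}{q^i-1}\,q^{ij}.$$
Since $e<p$, every function $Q\colon\Z/e\to k$ with sum zero arises in this way. Choose $f$ so that $Q_1,\dots,Q_{e-1}$ are linearly independent over $\F_p$, and put $c(d)=\sum_jd_jQ_j$ for $d\in\Z^{e}$. For $\mu$ with core $\kappa$,
\begin{equation}\label{eq:eigen}
\text{$\tilde z$ acts on $\tilde\Delta(\mu)$ by $\hbar\,c(d(\mu))$.}
\end{equation}
In particular $z$ kills $\Delta(\mu)$, $\nabla(\mu)$ and $L(\mu)$. Moreover
\begin{equation}\label{eq:modp}
\text{if $\textstyle\sum d_j=\sum d'_j$ and $c(d)=c(d')$, then $d\equiv d'\pmod p$.}
\end{equation}
Indeed, the differences $d_j-d'_j$ are all congruent modulo $p$, their sum is zero, and $p\nmid e$.

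\begin{lem}\label{lem:linear}
For $A$ in $\PP_N$ and a classical polynomial module $F$, the element $z$ acts on $A\otimes F^{(1)}$ as $z\otimes1$.
\end{lem}

\begin{proof}
Write $y_A$ for the action of $y$ on $A$, and $X_A$ for the double braiding on $A\otimes V$. For $A=V^{\otimes n}$ one has $X_A=L_{n+1}$. Every module is a subquotient of a direct sum of tensor powers of $V$, so naturality gives
$$y_{A\otimes V}=y_A\otimes1+f(X_A)$$
for all $A$. The module $W\otimes V=L(e+1)$ is simple, and $X_W$ acts on its highest weight vector by $q^e=1$. Thus $X_W=1$. By the hexagon identities, the braiding $A\otimes W\otimes V\to A\otimes V\otimes W$ carries $X_{A\otimes W}$ to $X_A\otimes1$.

It follows that if $y_{A\otimes W}=y_A\otimes1$ holds for $A$, then it holds for $A\otimes V$. It holds for $A=k$, since $y$ acts on $W=L(e)$ by $\sum_{c=0}^{e-1}f(q^c)=0$. So it holds for all tensor powers of $V$, and hence for all $A$. Finally, $F^{(1)}$ is a subquotient of a direct sum of tensor powers of $W$.
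\end{proof}

\subsection{}
A {\it factorization} is a $\Z/2$-graded module $X$ in $\PP_N$, whose composition factors have core $\kappa$, together with an odd endomorphism $\partial$ such that $\partial^2=z$. A module killed by $z$ is a factorization concentrated in even degree. Let $\TT$ be the Verdier quotient of the homotopy category of factorizations by the thick subcategory generated by totalizations of short exact sequences. This is the absolute derived category of \cite{Pos}. It is a triangulated category in which short exact sequences give triangles. We write $\Hom^\bu_\TT$ for the $\Z/2$-graded space of morphisms, and $\chi$ for its even dimension minus its odd dimension.

If the underlying module of a factorization $P$ is projective, then $\Hom(P,-)$ is exact and takes totalizations of exact sequences to acyclic complexes. So morphisms out of $P$ are the same in $\TT$ as in the homotopy category.

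\begin{lem}\label{lem:compare}
The category $\TT$ has finite dimensional morphism spaces and split idempotents. If $A$ and $B$ are modules killed by $z$, then
$$\dim\Hom^\bu_\TT(A,B)\le\dim\Ext^\bu(A,B),\qquad\chi(A,B)=\langle[A],[B]\rangle.$$
\end{lem}

\begin{proof}
Call a bounded complex $(P,\partial_0)$ {\it mixed} if it has an operator $\partial_1$ of the opposite degree with $\partial_1^2=0$ and $\partial_0\partial_1+\partial_1\partial_0=z$. Then $(P,\partial_0+\partial_1)$ is a factorization. Every mixed complex is a quotient of one with projective terms: take a graded projective cover and freely adjoin $\partial_0$ and $\partial_1$ subject to these relations. Since the global dimension is finite, $A$ has a finite resolution by mixed complexes with projective terms. Its totalization $P$ is a mixed complex such that $(P,\partial_0)$ is a projective resolution of $A$, and $(P,\partial_0+\partial_1)\cong A$ in $\TT$.

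On $\Hom(P,B)$ the homology of $\partial_0$ is $\Ext^\bu(A,B)$, and that of $\partial_0+\partial_1$ is $\Hom^\bu_\TT(A,B)$. So the Euler characteristics agree. For $t\ne0$, the grading shows that $\partial_0+t\partial_1$ is conjugate to a nonzero multiple of $\partial_0+\partial_1$. Semicontinuity of rank at $t=0$ gives the inequality.

In the same way, every factorization is isomorphic in $\TT$ to a projective one. The endomorphism ring of the latter in $\TT$ is a quotient of its finite dimensional algebra of strict endomorphisms. Idempotents therefore lift, and split.
\end{proof}

The category $\TT$ is generated by the $\Delta(\mu)$. To see this, filter a factorization by powers of the nilpotent element $z$, and each layer by the kernel of $\partial$. This reduces us to modules killed by $z$, hence to simple modules, and these are obtained from Weyl modules by induction on the dominance order. The same argument applies to the $\nabla(\mu)$. For $X$ in $\TT$ define
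$$[X]=\sum_\mu\varepsilon(\mu)\,\chi(X,\nabla(\mu))\,\mathbf s_\mu.$$
This is additive on triangles and extends the notation for modules. By Lemma \ref{lem:linear}, the exact functor $-\otimes F^{(1)}$ acts on $\TT$. Checking on generators, we obtain
\begin{equation}\label{eq:classes}
\chi(X,Y)=\langle[X],[Y]\rangle,\qquad[X\otimes F^{(1)}]=[X]\cdot(\ch F)(x).
\end{equation}

\subsection{}
The advantage of $\TT$ is that it decomposes much further than the block it came from.

\begin{prop}\label{prop:split}
For $c\in k$ put $\TT(c)=\langle\Delta(\mu):c(d(\mu))=c\rangle$. Then $\TT=\bigoplus_c\TT(c)$.
\end{prop}

\begin{proof}
Let $c=c(d(\mu))$ and $c'=c(d(\mu'))$ be distinct, where $\mu$ and $\mu'$ are any two partitions of the same size with core $\kappa$. We must show that $\Hom^\bu_\TT(\Delta(\mu),\Delta(\mu'))=0$.

The module $\tilde\Delta(\mu)$ is $\mathcal O$-free, has finite projective dimension, and is killed by $\tilde z-\hbar c$. The construction in Lemma \ref{lem:compare} gives a projective factorization $\tilde P$ of $\tilde z-\hbar c$ whose reduction modulo $\hbar$ is isomorphic to $\Delta(\mu)$ in $\TT$. By \eqref{eq:eigen}, the free $\mathcal O$-module $\Hom(\tilde P,\tilde\Delta(\mu'))$ has an odd operator $\partial$ with $\partial^2=\hbar(c'-c)$. Its reduction computes the space in question. If $\partial u=\hbar v$, then $\hbar(c'-c)u=\hbar\partial v$, so $u\equiv(c'-c)^{-1}\partial v\pmod\hbar$. Thus the reduction is acyclic.
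\end{proof}

\begin{cor}\label{cor:step}
Suppose that $X\in\TT(c(d))$, that $[X]$ is homogeneous of multidegree $d$, and that $1\le m<p$. For each $j$, the component of $X\otimes(S^mE)^{(1)}$ in $\TT(c(d)+mQ_j)$ has class $[X]\,h_m(x^j)$. The $e$ scalars $c(d)+mQ_j$ are distinct.
\end{cor}

\begin{proof}
One has $h_m(x)=\sum\prod_jh_{m_j}(x^j)$, summed over the vectors $(m_j)$ of nonnegative integers with sum $m$. By \eqref{eq:modp}, the function $c$ separates these vectors. Now apply \eqref{eq:classes}.
\end{proof}

\section{Extensions with Frobenius twists}\label{sec:ext}

\subsection{}
When the weight is less than $p$, Corollary \ref{cor:step} is all that is needed.

\begin{thm}\label{thm:small}
If $\lambda$ has core $\kappa$ and weight $w<p$, then $\Ext^\bu_\PP(L(\lambda),L(\kappa)\otimes W^{\otimes w})\neq0$.
\end{thm}

\begin{proof}
Take $N\ge|\lambda|$. Let $(\nu^j)_j$ be an $e$-tuple of partitions of total size $w$. Start from $L(\kappa)$, which has class $1$, and apply Corollary \ref{cor:step} once for each part of each $\nu^j$. For $m<p$ the module $S^mE$ is a summand of $E^{\otimes m}$. So we obtain a summand of $L(\kappa)\otimes W^{\otimes w}$ in $\TT$ with class $\prod_jh_{\nu^j}(x^j)$.

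If the $\Ext$ groups vanish, then by Lemma \ref{lem:compare} there are no morphisms from $L(\lambda)$ to any shift of these summands. By \eqref{eq:classes}, $[L(\lambda)]$ is then orthogonal to all their classes. These classes span the polynomials of degree $w$, so $[L(\lambda)]=0$, which is absurd.
\end{proof}

\subsection{}
For larger weights, \eqref{eq:modp} sees multidegrees only modulo $p$. We now find a subcategory in which they are separated exactly. For $d\in\Z^e$, let $\TT^d$ consist of the objects $X$ such that
$$\Hom^\bu_\TT(\Delta(\mu),X)=0=\Hom^\bu_\TT(X,\nabla(\mu))\quad\text{whenever }d(\mu)\ne d.$$
The class of such an object is homogeneous of multidegree $d$.

By Lemma \ref{lem:compare}, the $\Delta(\mu)$ form an exceptional collection in $\TT$, and the $\nabla(\mu)$ form the dual collection. Any $X$ is therefore an iterated extension of the objects $\Delta(\mu)\otimes\Hom^\bu_\TT(X,\nabla(\mu))^*$. So an object of $\TT^d$ is built from the $\Delta(\mu)$ with $d(\mu)=d$, and there are no morphisms from $\TT^d$ to $\TT^{d'}$ when $d\ne d'$. Since idempotents split,
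$$\JJ=\bigoplus_d\TT^d$$
is a thick subcategory of $\TT$.

\begin{lem}\label{lem:tensor}
For every $m$, the object $L(\kappa)\otimes W^{\otimes m}$ lies in $\JJ$.
\end{lem}

\begin{proof}
Applying Corollary \ref{cor:step} to one factor $W$ at a time gives
$$L(\kappa)\otimes W^{\otimes m}=X'\oplus\bigoplus_{\mathbf j\in(\Z/e)^m}X_{\mathbf j},\qquad[X_{\mathbf j}]=h_1(x^{j_1})\cdots h_1(x^{j_m}).$$
For $\mu$ of weight $m$ we have $\sum_{\mathbf j}|\chi(\Delta(\mu),X_{\mathbf j})|=t_\mu$. On the other hand, the space $\Hom^\bu_\TT(\Delta(\mu),L(\kappa)\otimes W^{\otimes m})$ has dimension at most $t_\mu$, by Corollary \ref{cor:bound} and Lemma \ref{lem:compare}. So $\Hom^\bu_\TT(\Delta(\mu),X')=0$ for all $\mu$, whence $X'=0$. Also $\Hom^\bu_\TT(\Delta(\mu),X_{\mathbf j})=0$ unless $d(\mu)$ is the multidegree of $[X_{\mathbf j}]$. The same count applies to morphisms into $\nabla(\mu)$.
\end{proof}

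In finite rank, one fixed tensor factor moves every twist into $\JJ$. Suppose that $N\ge p$ and put
$$\tau=(p-1)\,(N-p+1,\dots,2,1,0^{p-1}).$$
This is a $p$-core, so the induced module $U$ of highest weight $\tau$ for $GL_N(k)$ is simple and tilting. Put $b=\tau_1+1$ and $U'=U^*\otimes\det^b$, a polynomial module.

\begin{lem}\label{lem:ideal}
For every polynomial $GL_N(k)$-module $F$, the object $L(\kappa)\otimes(U'\otimes F)^{(1)}$ lies in $\JJ$.
\end{lem}

\begin{proof}
The functor $F\mapsto L(\kappa)\otimes(U'\otimes F)^{(1)}$ is exact and takes values in modules killed by $z$. Every $F$ is quasi-isomorphic to a bounded complex of polynomial tilting modules, so we may assume that $F$ is tilting. Then $U'\otimes F$ is a direct sum of indecomposable tilting modules $T(\nu)$ with $\nu_N\ge1$. If $\nu$ is $p$-regular, then $T(\nu)$ is a summand of $E^{\otimes|\nu|}$ (see \cite{BK}). By Lemma \ref{lem:tensor}, it is enough to show that each $\nu$ which occurs is $p$-regular.

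The entries of $\tau+\delta$ take exactly $p-1$ values modulo $p$. By \cite[Theorem 6.2.1]{NPV}, the support variety of $U$ over the first Frobenius kernel consists of the conjugates of the nilradical of a parabolic subalgebra with $p-1$ blocks. Its elements satisfy $\xi^{p-1}=0$. Let $\xi$ be a regular nilpotent element for a standard Levi factor $GL_p$. Then $U$ is free over $k[\xi]/(\xi^p)$, and so is every summand of $U'\otimes F$. But if $\nu$ has $p$ equal parts, the highest weight space of $T(\nu)$ is a one-dimensional summand of its restriction to the corresponding Levi subgroup. So such a $\nu$ cannot occur.
\end{proof}

\subsection{}
We can now treat the principal block in all weights.

\begin{thm}\label{thm:large}
Let $\kappa=(1^a)$ with $0\le a<e$, and let $\lambda$ have core $\kappa$. There is a classical polynomial module $F$ with $\Ext^\bu_\PP(L(\lambda),L(\kappa)\otimes F^{(1)})\neq0$.
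\end{thm}

\begin{proof}
Write $L=L(\lambda)$, and let $w$ be the weight of $\lambda$. Suppose that the theorem fails. By duality, the minimal injective resolution of $L$ then has no summand $I(\kappa+e\nu)$. By \eqref{eq:summand}, each of its indecomposable summands is a summand of some $V^{\otimes(a+1)}\otimes B$.

A weight of $L(\kappa)\otimes F^{(1)}$ has at most $a$ entries equal to $1$. So this module has no nonzero maps to the injective modules $V^{\otimes(a+1)}\otimes S^\alpha$. Resolving $B$ by injectives, we see that it has no extensions with any $V^{\otimes(a+1)}\otimes B$. Consequently
\begin{equation}\label{eq:vanish}
\Ext^\bu_\PP(L(\kappa)\otimes F^{(1)},\,L\otimes B)=0\quad\text{for all $F$ and all $B$.}
\end{equation}

Choose $r\ge\max(w,p)$ and put $N=a+er$. In the notation of \ref{sub:quot}, $a$ of the numbers $r_j$ equal $r+1$ and the others equal $r$. Let $(m_{ij})$ be a matrix of nonnegative integers, with $1\le i\le r$ and $j\in\Z/e$. Put $m_i=\sum_jm_{ij}$ and $M=M_{m_1}\otimes\dots\otimes M_{m_r}$. By Lemma \ref{lem:test},
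$$L(\kappa)\otimes M^{(1)}\in\langle\Delta(\mu):\ell(\mu)\le N\rangle.$$
So \eqref{eq:vanish}, with $F=M$, remains true after truncation to $\PP_N$. Choose $B$ with truncation $U^{(1)}$, move this factor to the other side, and multiply by a power of the determinant. We obtain
\begin{equation}\label{eq:vanishN}
\Ext^\bu_{\PP_N}\bigl(L(\kappa)\otimes(U'\otimes M)^{(1)},\ L\otimes({\det}^b)^{(1)}\bigr)=0.
\end{equation}

Now work in the category $\TT$ for this $N$. Put
$$Y_i=L(\kappa)\otimes(U'\otimes M_{m_1}\otimes\dots\otimes M_{m_i})^{(1)},$$
which lies in $\JJ$ by Lemma \ref{lem:ideal}. Suppose that $Y\in\TT^d$ is a summand of $Y_{i-1}$. Then $Y\otimes M_{m_i}^{(1)}$ is a summand of $Y_i$, so it also lies in $\JJ$. Its component of multidegree $d+(m_{ij})_j$ has class $[Y]\prod_jh_{m_{ij}}(x^j)$. Apply this repeatedly to each homogeneous component of $Y_0$, and add the results. We find that $Y_r$ has a summand with class
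$$(\ch U')(x)\prod_{i,j}h_{m_{ij}}(x^j).$$
By \eqref{eq:vanishN} and Lemma \ref{lem:compare}, this class is orthogonal to $[L]\cdot(\ch\det^b)(x)$.

Our inner product is that of the representation ring of $\prod_jGL_{r_j}$, and $U'=U^*\otimes\det^b$. Hence
$$\Bigl\langle\prod_{i,j}h_{m_{ij}}(x^j),\ [L]\cdot s_\tau(x)\Bigr\rangle=0.$$
The left side is the coefficient of $\prod_{i,j}(x^j_i)^{m_{ij}}$ in $[L]\cdot s_\tau(x)$. As the matrix was arbitrary, this product vanishes when the $a$ variables $x^j_{r+1}$ are set to zero. But $[L]$ does not vanish under this specialization, because it is nonzero of degree $w\le r$. Neither does $s_\tau$, because $\ell(\tau)=N-p+1\le N-a$. This is a contradiction.
\end{proof}

\section{Cuspidal modules and localized cohomology}\label{sec:cusp}

\subsection{}
From now on $e\ge1$. We use the standard theory of support varieties $\VV_H(Y)$, including the Quillen and Avrunin--Scott stratifications \cite[Chapter 5]{Ben}. Let $Z$ be an elementary abelian $p$-subgroup of a finite group $H$. Let $\pp_{H,Z}$ be the prime ideal of $\HH^{\mathrm{ev}}(H,k)$ consisting of the classes whose restriction to $Z$ is nilpotent. We write $\HH^\bu(H,Y)_Z$ for the localization at this prime. If it is nonzero, then the support of $\HH^\bu(H,Y)$, and hence $\VV_H(Y)$, contains the image of $\VV_Z$.

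The next lemma is a form of a well-known principle (cf. \cite{BCR,Ben95}).

\begin{lem}\label{lem:local}
Let $C=C_H(Z)$. For a $kH$-module $Y$, one has $\HH^\bu(H,Y)_Z\ne0$ if and only if $\HH^\bu(C,Y)_Z\ne0$.
\end{lem}

\begin{proof}
Put $A=\HH^{\mathrm{ev}}(C,k)$ and $\pp=\pp_{C,Z}$. Let $K$ be the residue field at $\pp$, and put $\overline Y=\HH^\bu(C,Y)\otimes_AK$. The group $\mathcal W=N_H(Z)/C$ acts semilinearly on $\overline Y$. Since $Z$ is central in $C$, Quillen's theorem shows that $\mathcal W$ acts faithfully on $K$. It also provides $v\in A\setminus\pp$ whose restriction to every other $H$-conjugate of $Z$ in $C$ is nilpotent.

Let $g\notin N_H(Z)$ and $C'=C\cap gCg^{-1}$. The finite dimensional algebra $\HH^{\mathrm{ev}}(C',k)\otimes_AK$ is zero unless $Z\le C'$. If $Z\le C'$, then this algebra is local and $g^{-1}Zg\le C$, so the image of $g\cdot v$ in it is nilpotent. After replacing $v$ by a power, the Mackey formula therefore gives
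\begin{equation}\label{eq:mackey}
\res^H_C\tr_C^H(vu)=\sum_{g\in\mathcal W}g\cdot(vu)\quad\text{in }\overline Y,\text{ for all }u\in\HH^\bu(C,Y).
\end{equation}

Suppose that $\HH^\bu(C,Y)_Z\ne0$. Then $\overline Y\ne0$ by Nakayama's lemma. By the linear independence of field automorphisms, the right side of \eqref{eq:mackey} is nonzero for some $u$. The class $\tr_C^H(vu)$ then survives in $\HH^\bu(H,Y)_Z$.

Conversely, suppose that $\HH^\bu(C,Y)$ is killed by some $s\in A\setminus\pp$. By \eqref{eq:mackey} for the trivial module, there is $u\in A$ with $\tr_C^H(vsu)\notin\pp_{H,Z}$. This class kills $\HH^\bu(H,Y)$, by the projection formula.
\end{proof}

\subsection{}
Let $m=ep^j$ and $\sigma_m=\beta L(m)$. The character of $L(m)$ is the power sum of degree $m$, so $\sigma_m$ is cuspidal by \ref{sub:beta}. Let $\pi_m\colon\St_m\to\sigma_m$ be the image under $\beta$ of the surjection $\Gamma^m\to L(m)$. Let $Z_m\le G_m$ be the subgroup of order $p$ in the center of $GL_{p^j}(q^e)$.

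\begin{lem}\label{lem:cusp}
\begin{itemize}
\item[(a)] If $\lambda\vdash m$ is not divisible by $e$, then $\beta P(\lambda)$ is projective over $Z_m$.
\item[(b)] There is a class $\theta_m\in\HH^{m-1}(G_m,\St_m)$ such that $\pi_m\theta_m$ is nonzero in $\HH^\bu(G_m,\sigma_m)_{Z_m}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Here $e\ge2$. By \eqref{eq:summand}, the module is a summand of one induced from a parabolic subgroup with Levi factor $G_1\times G_{m-1}$. A generator of $Z_m$ has no eigenvalue in $\F_q$, so no conjugate of it lies in this subgroup. Now apply Mackey's theorem.

(b) We first show that $\VV_{G_m}(\sigma_m)$ is contained in the image of $\VV_{Z_m}$. Let $Z\neq1$ be an elementary abelian $p$-subgroup of $G_m$. If $\F_q^m$ is isotypic under $Z$, then $Z$ is conjugate to $Z_m$. Otherwise $\F_q^m=V_1\oplus V_2$, where the $V_i$ are nonzero $Z$-modules with no common constituent. Then $Z$ normalizes the unipotent radical $\Hom(V_2,V_1)$ and fixes none of its nontrivial characters. Since $\sigma_m$ is cuspidal, it is the sum of its eigenspaces for these characters. Its restriction to $Z$ is thus a sum of modules induced from proper subgroups. The claim follows by induction on the rank of $Z$.

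By the Pieri rule there are exact sequences
$$0\to\Delta(i+1,1^{m-i-1})\to\Gamma^i\otimes\Lambda^{m-i}\to\Delta(i,1^{m-i})\to0\qquad(1\le i<m).$$
Splice them and apply $\beta$ to obtain $\theta_m\in\Ext^{m-1}_{G_m}(k,\St_m)$; for $m=1$ take the identity. The middle terms are Harish-Chandra induced from proper Levi subgroups, so their Tate $\Ext$ groups into $\sigma_m$ vanish. Composition with $\theta_m$ is therefore an isomorphism
$$\widehat\Ext{}^{\,0}_{G_m}(\St_m,\sigma_m)\longrightarrow\widehat\HH{}^{\,m-1}(G_m,\sigma_m).$$
If $\pi_m$ factored through a projective module, then $\St_m$ would map onto the projective cover of $\sigma_m$, and would have it as a summand. This is impossible, since $\St_m$ is indecomposable of dimension prime to $p$. So $\pi_m\theta_m$ is nonzero in Tate cohomology.

By the first paragraph, every homogeneous class outside $\pp_{G_m,Z_m}$ acts invertibly on $\widehat\HH{}^{\,\bu}(G_m,\sigma_m)$. No such class can kill $\pi_m\theta_m$.
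\end{proof}

\subsection{}
The following proposition links the two halves of the paper. Let $\kappa$ be an $e$-core, and let $n=|\kappa|+m_1+\dots+m_t$, where each $m_i$ has the form $ep^{j_i}$. Put
$$M_0=\prod_iG_{m_i},\qquad M=G_{|\kappa|}\times M_0,\qquad Z=\prod_iZ_{m_i}.$$

\begin{prop}\label{prop:link}
Let $A$ be a module of degree $n$ in $\PP$. Suppose that for some $s\geq 0$,
\begin{itemize}
\item[(i)] $\Ext^s_\PP(A,L(\kappa)\otimes L(m_1)\otimes\dots\otimes L(m_t))\ne0$, and
\item[(ii)] $\Ext^i_\PP(A,L(\kappa)\otimes L(e\nu^1)\otimes\dots\otimes L(e\nu^t))=0$ for all $i<s$ and all partitions $\nu^h\vdash m_h/e$.
\end{itemize}
Then $\VV_{G_n}(\beta A)$ contains the image of $\VV_Z$. If moreover $\kappa=(1^a)$ with $a<e$, then $\HH^\bu(G_n,\beta A)_Z\ne0$.
\end{prop}

\begin{proof}
Put $Y=\Hom_{G_{|\kappa|}}(\beta L(\kappa),\sR\beta A)$, a module for $C_{M_0}$. Since $\beta L(\kappa)$ is simple and projective, $\beta L(\kappa)\boxtimes Y$ is a summand of $\sR\beta A$. Hence it is a summand of the restriction of $\beta A$ to $M$.

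Let $P_\bu$ be the minimal projective resolution of $Y$ over $C_{M_0}$, and let $\Omega$ be its $s$th syzygy. By (ii) and \eqref{eq:adj}, for $i<s$ every indecomposable summand of $P_i$ has the form $\boxtimes_h\beta P(\lambda^h)$ with some $\lambda^h$ not divisible by $e$. By Lemma \ref{lem:cusp}(a) and the K\"unneth formula, $\HH^\bu(M_0,P_i)_Z=0$ for $i<s$. Thus $\HH^\bu(M_0,Y)_Z$ is isomorphic to $\HH^\bu(M_0,\Omega)_Z$, up to a shift.

By (i), $\Omega$ maps onto $\sigma=\boxtimes_h\sigma_{m_h}$. The module $\St=\boxtimes_h\St_{m_h}$ is projective over $C_{M_0}$, so the map $\boxtimes_h\pi_{m_h}\colon\St\to\sigma$ factors through $\Omega$. By Lemma \ref{lem:cusp}(b) and the K\"unneth formula, this map is nonzero on localized cohomology. Therefore $\HH^\bu(M_0,Y)_Z\ne0$, which proves the first assertion.

If $\kappa=(1^a)$, then $\beta L(\kappa)$ is the trivial module for the $p'$-group $G_a$, and so $\HH^\bu(M,\beta A)_Z\ne0$. The blocks of $M$ are the isotypic components of $\F_q^n$ under $Z$. Hence $C_{G_n}(Z)=C_M(Z)$, and two applications of Lemma \ref{lem:local} complete the proof.
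\end{proof}

\section{Cohomology nonvanishing theorems}\label{sec:main}

\subsection{}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $p\nmid q$, and let $D$ be a simple module in the principal block of $kGL_n(q)$. Then $\HH^\bu(GL_n(q),D)\ne0$. If $p$ divides the order of $GL_n(q)$, then the cohomology is nonzero in infinitely many degrees.
\end{thm}

\begin{proof}
Write $D=\beta L(\lambda)$, where $\lambda$ has core $\kappa=(1^a)$. If the weight is zero, then $D=k$. So assume that it is positive.

There is a classical polynomial module $F$ with $\Ext^\bu_\PP(L(\lambda),L(\kappa)\otimes F^{(1)})\ne0$. For $e\ge2$ this is Theorem \ref{thm:large}, and for $e=1$ we may take $F=L(\lambda)$. Let $s$ be the least degree in which such a group is nonzero, as $F$ varies. It is attained by a simple module $F$.

Embed $F$ in $F'=E^{[j_1]}\otimes\dots\otimes E^{[j_t]}$. By the choice of $s$, the group $\Ext^{s-1}_\PP(L(\lambda),L(\kappa)\otimes(F'/F)^{(1)})$ is zero. So $\Ext^s_\PP(L(\lambda),L(\kappa)\otimes F'^{(1)})\ne0$. This is condition (i) of Proposition \ref{prop:link}, with $m_i=ep^{j_i}$. Condition (ii) holds by the choice of $s$. Thus $\HH^\bu(G_n,D)$ has support of dimension at least $t\ge1$.
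\end{proof}

\begin{cor}\label{cor:psl}
Let $p\nmid q$, let $SL_n(q)\le H\le GL_n(q)$, and let $A$ be a central subgroup of $H$. Then every simple module in the principal block of $H/A$ has nonzero cohomology. In particular this holds for $PSL_n(q)$.
\end{cor}

\begin{proof}
Let $S$ be such a module. Its inflation lies in the principal block of $H$. This block is covered by the principal block of $G_n$, so some simple module $D$ in the latter lies over $S$ \cite[Theorem 9.4]{Nav}.

Suppose that $\HH^\bu(H/A,S)=0$. Since $H/A$ acts trivially on $\HH^\bu(A,k)$, the Lyndon--Hochschild--Serre spectral sequence gives $\HH^\bu(H,S)=0$. By Clifford's theorem, $\HH^\bu(H,D)=0$. The spectral sequence for the normal subgroup $H$ of $G_n$ now gives $\HH^\bu(G_n,D)=0$, contrary to Theorem \ref{thm:main}.
\end{proof}

\subsection{}
When all the $m_i$ equal $e$, Proposition \ref{prop:link} becomes particularly simple. Condition (ii) then holds as soon as $s$ is the least degree for which (i) holds. So for a module $A$ in a block with core $\kappa$ and weight $w$,
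\begin{equation}\label{eq:criterion}
\Ext^\bu_\PP(A,L(\kappa)\otimes W^{\otimes w})\ne0\quad\Longrightarrow\quad\beta A\text{ has complexity }w.
\end{equation}
Here we have used that the complexity is at most the $p$-rank of the defect group.

\begin{thm}\label{thm:abelian}
Let $p\nmid q$, and let $D$ be a simple module in a block of $kGL_n(q)$ with abelian defect group $P$. Then the support variety of $D$ is the image of $\VV_P$. In particular, the complexity of $D$ is the rank of $P$. If the block is principal, then the support of $\HH^\bu(GL_n(q),D)$ also has this dimension.
\end{thm}

\begin{proof}
The variety of $D$ lies in the image of $\VV_P$, which is irreducible. So it suffices to compute the complexity.

Suppose first that the block is unipotent, so that $D=\beta L(\lambda)$ and $w<p$. If $e\ge2$, the hypothesis of \eqref{eq:criterion} holds by Theorem \ref{thm:small}. If $e=1$, it holds because $n<p$, so that $L(\lambda)$ is a summand of $E^{\otimes n}$. For the principal block, the last assertion follows from the second part of Proposition \ref{prop:link}.

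An arbitrary block is Morita equivalent to a unipotent block of a group $\prod_iGL_{n_i}(q^{d_i})$, with an isomorphic defect group \cite{BR,BDR}. Complexity is preserved by Morita equivalence and is additive on outer tensor products.
\end{proof}

\begin{thm}\label{thm:specht}
Let $p\nmid q$, and let $\lambda\vdash n$ have $e$-weight $w$. Then the unipotent Specht module $\beta\Delta(\lambda)$ has complexity $w$. So does every $C_n$-module with the same composition factors.
\end{thm}

\begin{proof}
Let $\kappa$ be the core of $\lambda$, and suppose that $\ch A=s_\lambda$. By (P1) and \eqref{eq:MN}, the Euler characteristic of $\Ext^\bu_\PP(A,L(\kappa)\otimes W^{\otimes w})$ is $\pm t_\lambda$. For $e=1$ this is to be read as the number of standard tableaux of shape $\lambda$. In either case it is nonzero, and \eqref{eq:criterion} applies.
\end{proof}

\section{Comparison with the symmetric group}\label{sec:sym}

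\subsection{}
The analogues of Theorems \ref{thm:abelian} and \ref{thm:specht} fail for the symmetric group. For odd $p$, Lim and Tan \cite{LT} showed that the simple $k\Sigma_{2p}$-module $D^{(p+1,1^{p-1})}$ has complexity one, although its block has abelian defect group of rank two. Hemmer \cite{Hem} showed that a Specht module whose diagram is built from $p\times p$ squares has complexity less than its weight.

The difference lies in Lemma \ref{lem:cusp}. The Schur functor kills every Frobenius twist of positive degree, and \cite{CHN} shows that the twists reappear only in its derived adjoint. The functor $\beta$ instead sends the twist $L(ep^j)$ to a nonzero cuspidal module, and this module carries the class $\pi_m\theta_m$ on which Proposition \ref{prop:link} rests. We know of no substitute for this class in the cohomology of $\Sigma_n$.

\end{document}
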